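\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ph}{ph}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Chernoff's distribution and an Airy integral along three rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Airy function formulas for the maximum of
Brownian motion minus a parabola and for its location, in the one-sided and
the two-sided case. The probability of reaching a given level is an integral
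of $e^{-2t^3/3}$ against a function whose Laplace transform is known. We
expand $e^{-2t^3/3}$ in exponentials $e^{-zt}$, with $z$ running through
three rays in the closed right half-plane, and integrate. This proves the
analytic relation of Groeneboom, Lalley and Temme by an application of
Fubini's theorem and a subtraction. No maximum principle or saddle point
analysis is needed.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $W$ be a standard two-sided Brownian motion with $W(0)=0$, and let $Z$ be
the point at which $W(t)-t^2$ is largest. Chernoff \cite{C64} met this random
variable in a problem of mode estimation, and expressed its density through
the boundary derivative of a solution of the heat equation in the region below
a parabola. The description by Airy functions goes back to Daniels and Skyrme
\cite{DS85}, Temme \cite{T85} and Groeneboom \cite{G89}. It reads
\begin{equation}\label{phi}
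f_Z(t)=\tfrac12\phi(t)\phi(-t),\qquad
\phi(t)=\frac1{4^{1/3}\pi}\int_{-\infty}^{\infty}
\frac{e^{-itv}}{\Ai(i2^{-1/3}v)}\,dv,\qquad t\in\R.
\end{equation}

The law of the maximum itself is studied in \cite{JLM10,G10,GT11}. Ouaki
\cite{O20} extends the product formula to convex drifts, with Brownian
excursion functionals in place of Airy functions, and Zhang and Zhou
\cite{ZZ26} start from \eqref{phi} to show that $f_Z$ is strongly
log-concave. The simplest earlier derivation of the Airy formulas that we know
is the one by Groeneboom, Lalley and Temme \cite{GLT15}. Our aim is to prove
their results by a shorter argument.

Like them, we start from the law of a first passage time. For $s,x\in\R$, let
$Q^{(s,x)}$ be the law of the process
\[
X_t=x+W(t)-W(s)-(t^2-s^2),\qquad t\ge s,
\]
and let $\tau_a=\inf\{t\ge s:X_t=a\}$, with $\inf\emptyset=\infty$.

\begin{theorem}[Groeneboom {\cite[Theorem 2.1]{G89}}; see also \cite{S88}]
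\label{th:passage}
For each $x<0$ there is a continuous integrable function $h_x\ge0$ on
$[0,\infty)$ such that
\begin{equation}\label{laplace}
\int_0^\infty e^{-2^{1/3}zt}h_x(t)\,dt=\frac{\Ai(z-4^{1/3}x)}{\Ai(z)},
\qquad \re z\ge0,
\end{equation}
and, for every $s\in\R$,
\begin{equation}\label{passage}
Q^{(s,x)}\{\tau_0\in dt\}=e^{2sx-\frac23(t^3-s^3)}h_x(t-s)\,dt,\qquad t>s.
\end{equation}
It is given by the absolutely convergent integral
\begin{equation}\label{h}
h_x(t)=\frac1{2\pi}\int_{-\infty}^\infty e^{itv}\,
\frac{\Ai(i\xi-4^{1/3}x)}{\Ai(i\xi)}\,dv,\qquad \xi=2^{-1/3}v.
\end{equation}
\end{theorem}

The usual proof, by the formulas of It\^o and Girsanov, is included in
Appendix A. Integrating \eqref{passage} gives
\begin{equation}\label{hit}
Q^{(s,x)}\{\tau_0<\infty\}=e^{2sx+\frac23s^3}f(s,x),
\end{equation}
where, by \eqref{h} and Fubini's theorem,
\begin{equation}\label{f}
f(s,x)=\int_0^\infty e^{-\frac23(s+t)^3}h_x(t)\,dt
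=\frac1{2\pi}\int_{-\infty}^\infty\frac{\Ai(i\xi-4^{1/3}x)}{\Ai(i\xi)}
\int_0^\infty e^{itv-\frac23(s+t)^3}\,dt\,dv .
\end{equation}

To locate the maximum one needs the derivative of \eqref{hit} at $x=0$. Here
\eqref{f} is of little use, because its inner integral, an incomplete Scorer
function in the terminology of \cite{GLT15}, decays only like $1/|v|$. The
main step is therefore to establish the analytic relation
\begin{equation}\label{relation}
f(s,x)=e^{-2sx-\frac23s^3}-g(s,x),
\end{equation}
in which $g$ is the rapidly convergent integral
\begin{equation}\label{g}
g(s,x)=\frac1{2^{4/3}}\int_{-\infty}^\infty e^{-isv}\,
\frac{\Ai(i\xi)\Bi(i\xi-4^{1/3}x)-\Ai(i\xi-4^{1/3}x)\Bi(i\xi)}{\Ai(i\xi)}\,dv,
\qquad \xi=2^{-1/3}v .
\end{equation}

\begin{remark}
The arXiv version of \cite{GLT15} has $4^{-1/3}$ in front of the integral in
\eqref{g}. This is a misprint: the value $2^{-4/3}$ is the one that agrees
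with \cite[Section 2]{G10} and with the second representation of $g$ in
\cite{GLT15}, which is \eqref{g2} below.
\end{remark}

In \cite{G89} the function $g$ arises from a long-time limit of the transition
density of the killed process. In \cite{GLT15} both sides of \eqref{relation}
are shown to solve one parabolic equation, their behavior at infinity is
determined, and the maximum principle is applied. We compute the first
integral in \eqref{f} instead. The slow decay in \eqref{f} comes from
expanding $e^{-2t^3/3}$ in exponentials after it has been cut off at $t=s$.
There is another expansion, valid on the whole line, which uses only exponents
allowed in \eqref{laplace} and whose coefficients are rapidly decreasing Airy
functions. With this expansion \eqref{relation} follows in a few lines.

Section \ref{sec:relation} contains the expansion and the proof of
\eqref{relation}. In Section \ref{sec:max} we deduce the joint law of the
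maximum and its location, and then \eqref{phi}. Theorems \ref{th:main} and
\ref{th:max} and the two corollaries carry the same numbers as in the arXiv
version of \cite{GLT15}. We assume only textbook facts about Brownian motion
and Airy functions.

\section{An integral along three rays and the analytic relation
(\ref{relation})}\label{sec:relation}

We use the following properties of the entire solutions $\Ai$ and $\Bi$ of
$w''=zw$; see \cite[\S\S9.2, 9.7, 9.9, 9.10]{DLMF}. The zeros of $\Ai$ are
real and negative, $\Ai\Bi'-\Ai'\Bi=1/\pi$, and $\int_0^\infty\Ai(r)\,dr=1/3$.
The connection formula states that
\begin{equation}\label{connection}
A_\pm(z):=e^{\mp2\pi i/3}\Ai\bigl(e^{\mp2\pi i/3}z\bigr)
=-\tfrac12\bigl(\Ai(z)\pm i\Bi(z)\bigr).
\end{equation}
Finally, $\Ai(z)\sim e^{-\frac23z^{3/2}}/(2\sqrt\pi z^{1/4})$ as $z\to\infty$,
uniformly in $|\ph z|\le\pi-\delta$, for each $\delta>0$. Since
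$\frac23(z+w)^{3/2}=\frac23z^{3/2}+wz^{1/2}+o(1)$ for bounded $w$, this gives
\begin{align}
\Ai(z+w)&=O\bigl(e^{-|z|^{3/2}/3}\bigr),
 &&|\ph z|\le\pi/6,\quad w\in\C,\label{est1}\\
\Ai(iu+w)/\Ai(iu)&=O\bigl(e^{-w\sqrt{|u|/2}}\bigr),
 &&u\in\R,\quad w\ge0,\label{est2}\\
\Ai(iu+w)/\Ai(iu+w')^2&=O\bigl(e^{-|u|^{3/2}/3}\bigr),
 &&u\in\R,\quad w,w'\ge0,\label{est3}
\end{align}
uniformly for bounded $w$ and $w'$.

Put $A_0=\Ai$. Let $L_0$, $L_+$ and $L_-$ be the rays from $0$ to $+\infty$,
$+i\infty$ and $-i\infty$, respectively. Sums over $j$ run through
$\{0,+,-\}$.

\begin{lemma}\label{lem:rays}
For all $\sigma,y\in\R$,
\begin{equation}\label{rays}
e^{\sigma y-\sigma^3/3}=\sum_j\int_{L_j}e^{-\sigma z}A_j(z+y)\,dz,
\end{equation}
and the three integrals converge absolutely.
\end{lemma}

\begin{proof}
Multiplication by $e^{\mp2\pi i/3}$ takes $L_\pm$ to the ray of phase
$\mp\pi/6$. So \eqref{est1} shows that $A_j(z+y)=O(e^{-|z|^{3/2}/3})$ on
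$L_j$, uniformly for bounded complex $y$. The right-hand side $F(\sigma,y)$ of
\eqref{rays} is therefore entire and may be differentiated under the integral
signs.

By \eqref{connection} we have $\sum_jA_j=0$, so the boundary terms cancel when
we integrate by parts:
\[
\partial_yF=\sum_j\int_{L_j}e^{-\sigma z}A_j'(z+y)\,dz
=-\sum_jA_j(y)+\sigma F=\sigma F.
\]
Each $A_j$ solves the Airy equation, and hence
\[
\sigma^2F=\partial_y^2F=\sum_j\int_{L_j}e^{-\sigma z}(z+y)A_j(z+y)\,dz
=-\partial_\sigma F+yF.
\]
These two equations say that $e^{-\sigma y+\sigma^3/3}F$ is constant. At
$\sigma=y=0$ the three terms of $F$ are the integrals of $\Ai$ along the rays
of phase $0$ and $\mp\pi/6$. By \eqref{est1} and Cauchy's theorem each of them
equals $1/3$, so the constant is $1$.
\end{proof}

\begin{remark}
We claim no novelty for \eqref{rays} as an identity for special functions. The
case $\sigma=0$ occurs in the proof of Lemma 2.1 of Groeneboom \cite{G10}, and
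the same integration by parts along $L_\pm$ occurs in
\cite[Appendix B]{GLT15}. In both places the purpose is to rewrite $g$. What
appears to be new is the use of \eqref{rays}, as a function of $\sigma$, to
evaluate $f$.
\end{remark}

In the rest of this section we write
\[
\sigma=2^{1/3}s,\qquad y=-4^{1/3}x,\qquad
D(z,y)=\Bi(z+y)-\Bi(z)\frac{\Ai(z+y)}{\Ai(z)} .
\]
Then $\sigma y-\sigma^3/3=-2sx-\frac23s^3$, and definition \eqref{g} becomes
\begin{equation}\label{gD}
g(s,x)=\frac12\int_{-\infty}^\infty e^{-i\sigma u}D(iu,y)\,du .
\end{equation}
The next lemma gives a form of $g$ that does not involve $\Bi$. The formula is
Lemma 2.2 of \cite{GLT15}, which extends the case $s=0$ in \cite{GT11}; here
it is obtained from the Wronskian.

\begin{lemma}\label{lem:g}
For $s\in\R$ and $x\le0$ the integral \eqref{g} converges absolutely, and
\begin{equation}\label{g2}
g(s,x)=\frac{e^{-2sx}}{2\pi}\int_{-\infty}^\infty\int_0^{-4^{1/3}x}
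e^{-2^{1/3}s(iu+r)}\,\frac{\Ai(iu+r)}{\Ai(iu)^2}\,dr\,du .
\end{equation}
In particular, $g$ is continuous on $\R\times(-\infty,0]$ and $g(s,0)=0$.
\end{lemma}

\begin{proof}
Since $(\Bi/\Ai)'=1/(\pi\Ai^2)$, we have
\[
D(iu,y)=\frac1\pi\int_0^y\frac{\Ai(iu+y)}{\Ai(iu+r)^2}\,dr .
\]
Insert this in \eqref{gD}. By \eqref{est3} the double integral converges
absolutely. Fix $r$, put $\zeta=iu+r$, and move the line of integration from
$\re\zeta=r$ to $\re\zeta=0$. There are no poles in between, and \eqref{est3}
justifies the shift. We get
\[
g(s,x)=\frac1{2\pi}\int_0^y\int_{-\infty}^\infty
e^{-\sigma(iu-r)}\,\frac{\Ai(iu+y-r)}{\Ai(iu)^2}\,du\,dr .
\]
Replacing $r$ by $y-r$ gives \eqref{g2}. Continuity follows from \eqref{est3}
and dominated convergence.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{th:main}
Let $s\in\R$ and $x\le0$, and let $f(s,0)=\lim_{x\uparrow0}f(s,x)$. Then:
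\begin{enumerate}
\item[(i)] $f(s,x)=e^{-2sx-\frac23s^3}-g(s,x)$.
\item[(ii)] $Q^{(s,x)}\{\tau_0<\infty\}=e^{2sx+\frac23s^3}f(s,x)$, and
\begin{equation}\label{survival}
Q^{(s,x)}\{\tau_0=\infty\}=e^{2sx+\frac23s^3}g(s,x)
=\frac{e^{\frac23s^3}}{2\pi}\int_{-\infty}^\infty\int_0^{-4^{1/3}x}
e^{-2^{1/3}s(iu+r)}\,\frac{\Ai(iu+r)}{\Ai(iu)^2}\,dr\,du .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Let $x<0$. Lemma \ref{lem:rays}, at the point $(\sigma+2^{1/3}t,0)$, gives
\[
e^{-\frac23(s+t)^3}=\sum_j\int_{L_j}e^{-\sigma z}A_j(z)\,e^{-2^{1/3}zt}\,dz .
\]
Multiply by $h_x(t)$ and integrate over $t\ge0$. Fubini's theorem applies,
because $h_x$ is integrable and $|e^{-2^{1/3}zt}|\le1$ on the three rays. By
\eqref{laplace},
\[
f(s,x)=\sum_j\int_{L_j}e^{-\sigma z}A_j(z)\,\frac{\Ai(z+y)}{\Ai(z)}\,dz .
\]
Subtracting this from \eqref{rays}, we find
\[
e^{-2sx-\frac23s^3}-f(s,x)=\sum_j\int_{L_j}e^{-\sigma z}
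\left\{A_j(z+y)-A_j(z)\frac{\Ai(z+y)}{\Ai(z)}\right\}dz .
\]
The expression in braces is linear in the function $A_j$. It vanishes for
$\Ai$ and equals $D(z,y)$ for $\Bi$. So the ray $L_0$ contributes nothing, and
by \eqref{connection} the expression equals $\mp\frac i2D(z,y)$ on $L_\pm$.
With $z=iu$, the rays $L_+$ and $L_-$ thus give the parts $u>0$ and $u<0$ of
\eqref{gD}. This proves (i), and (ii) follows from \eqref{hit} and Lemma
\ref{lem:g}.

Since $g(s,x)\to0$ as $x\uparrow0$, the limit $f(s,0)$ exists and equals
$e^{-2s^3/3}$. As $\tau_0=s$ under $Q^{(s,0)}$, both parts also hold for
$x=0$.
\end{proof}

\section{The maximum and its location in the one-sided and the two-sided case}
\label{sec:max}

Under $Q^{(s,x)}$ the process $X$ tends to $-\infty$, so it attains its
maximum $M$. It does so for the first time at $\tau_M$.

\begin{theorem}\label{th:max}
For $s\in\R$ and $x<0$, let
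$k(s,x)=\frac{\partial}{\partial x}Q^{(s,x)}\{\tau_0<\infty\}$.
\begin{enumerate}
\item[(i)] The derivative exists, extends continuously to
$\R\times(-\infty,0]$, and is given by
\begin{equation}\label{k}
k(s,x)=\frac{e^{2sx+\frac23s^3}}{2^{1/3}\pi}\int_{-\infty}^\infty
e^{-i2^{1/3}su}\,\frac{\Ai(iu-4^{1/3}x)}{\Ai(iu)^2}\,du .
\end{equation}
In particular $k(s,0)=e^{\frac23s^3}\phi(s)$, with $\phi$ as in \eqref{phi}.
\item[(ii)] Under $Q^{(s,x)}$, for any $s,x\in\R$, the maximum $M$ has density
$k(s,x-a)$, $a>x$.
\item[(iii)] Under $Q^{(s,x)}$, for any $s,x\in\R$, the pair $(\tau_M,M)$ has
density
\begin{equation}\label{joint}
e^{2s(x-a)-\frac23(t^3-s^3)}h_{x-a}(t-s)\,k(t,0)
=e^{2s(x-a)+\frac23s^3}h_{x-a}(t-s)\,\phi(t),\qquad t>s,\ a>x .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Differentiate \eqref{survival} with respect to $x$. By \eqref{est3}, the
integral over $u$ is continuous in $(s,r)\in\R\times[0,\infty)$.

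(ii) For $b\ge0$, translation in space and (i) give
\begin{equation}\label{p}
p(s,b):=Q^{(s,x)}\{M<x+b\}=Q^{(s,-b)}\{\tau_0=\infty\}=\int_0^bk(s,-r)\,dr,
\end{equation}
which proves (ii). We record a consequence for later use:
\begin{equation}\label{q}
p(s,b)=b\,q(s,b),\qquad q\text{ continuous on }\R\times[0,\infty),\qquad
q(s,0)=k(s,0).
\end{equation}
Since $p\le1$, the function $q$ is bounded on $I\times[0,\infty)$ for every
bounded interval $I$.

(iii) We use the strong Markov property as in \cite{GLT15}. Almost surely
$M>x$, hence $\tau_M>s$, and by continuity of the path $\tau_a\uparrow\tau_M$
as $a\uparrow M$. Let $G$ be continuous with compact support in
$(s,\infty)\times(x,\infty)$, and give the value $0$ to all terms with
$\tau_a=\infty$. Then
\[
G(\tau_M,M)=\lim_{\e\downarrow0}\frac1\e\int_x^\infty
G(\tau_a,a)\,\mathbf 1\{a\le M<a+\e\}\,da ,
\]
and the averages on the right are bounded by $\sup|G|$. On $\{\tau_a<\infty\}$,
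the conditional probability of $\{M<a+\e\}$, given the path up to time
$\tau_a$, is $p(\tau_a,\e)$. By \eqref{q} and bounded convergence,
\[
E\,G(\tau_M,M)
=\lim_{\e\downarrow0}\int_x^\infty E\bigl[G(\tau_a,a)\,q(\tau_a,\e)\bigr]\,da
=\int_x^\infty E\bigl[G(\tau_a,a)\,k(\tau_a,0)\bigr]\,da .
\]
The law of $\tau_a$ is given by \eqref{passage}, with $x-a$ in place of $x$.
This yields \eqref{joint}.
\end{proof}

We turn to the two-sided process $X_t=W(t)-t^2$, $t\in\R$, and now write $M$
for its maximum. For each rational $r$, the variable
$\sup_{t\ge r}(X_t-X_r)$ has the continuous distribution function $p(r,\cdot)$
and is independent of the increments to the left of $r$. So almost surely no
rational number separates two maximizers, and the location $Z$ is unique. The
same reasoning applies in the one-sided case.

\begin{corollary}\label{cor:joint}
The pair $(Z,M)$ has density
\[
h_{-a}(|t|)\,g(0,-a)\,\phi(|t|),\qquad t\in\R,\ a>0 .
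\]
\end{corollary}

\begin{proof}
The processes $(X_t)_{t\ge0}$ and $(X_{-t})_{t\ge0}$ are independent, and each
has law $Q^{(0,0)}$. By \eqref{joint}, the location and the value of the
maximum of the first have density $h_{-a}(t)\phi(t)$. The second stays below
$a$ with probability $p(0,a)=g(0,-a)$. This gives the formula for $t>0$, and
the case $t<0$ follows by symmetry.
\end{proof}

For the law of $Z$ alone we do not integrate this density over $a$. It is
quicker to use a form of Chernoff's local argument \cite{C64}, for which
\eqref{q} supplies the required regularity.

\begin{corollary}\label{cor:chernoff}
The location $Z$ has density $f_Z(t)=\frac12\phi(t)\phi(-t)$, $t\in\R$.
\end{corollary}

\begin{proof}
Fix $t\in\R$ and let $0<\e<1$. Let $m$ be the maximum of $X$ on $[t,t+\e]$,
and put $U=m-X_t$ and $V=m-X_{t+\e}$. Then $Z\in[t,t+\e]$ precisely when
\[
\sup_{r\le t}(X_r-X_t)\le U\qquad\text{and}\qquad
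\sup_{r\ge t+\e}(X_r-X_{t+\e})\le V .
\]
The two suprema and the pair $(U,V)$ depend on the increments over three
non-overlapping intervals, so they are independent. The second supremum has
distribution function $p(t+\e,\cdot)$. By the symmetry $r\mapsto-r$, the first
has distribution function $p(-t,\cdot)$. Hence
\[
P\{t\le Z\le t+\e\}=E\bigl[UV\,q(-t,U)\,q(t+\e,V)\bigr].
\]
Let $B$ be a standard Brownian motion and $S=\max_{0\le r\le1}B_r$. The process
$(X_{t+\e r}-X_t)_{0\le r\le1}$ has the law of
$(\sqrt\e B_r-2t\e r-\e^2r^2)_{0\le r\le1}$. In the expectation we may
therefore take
\[
U=\sqrt\e\,S+O(\e),\qquad V=\sqrt\e\,(S-B_1)+O(\e),
\]
with non-random constants in the error terms. Since $q$ is continuous and
bounded for the arguments that occur, dominated convergence gives
\[
\lim_{\e\downarrow0}\frac1\e P\{t\le Z\le t+\e\}
=k(-t,0)\,k(t,0)\,E[S(S-B_1)]=\phi(-t)\phi(t)\,E[S(S-B_1)].
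\]
Both $S$ and $S-B_1$ have the law of $|B_1|$, and their difference is $B_1$.
Thus $1=EB_1^2=2-2E[S(S-B_1)]$, and the last expectation is $\frac12$.

It follows that $Z$ has no atoms, and that its distribution function has the
right derivative $\frac12\phi(t)\phi(-t)$ at every $t$. A continuous function
with a continuous right derivative is continuously differentiable, so this is
the density of $Z$.
\end{proof}

\section{Concluding remarks}

The derivation uses the same first passage law as \cite{GLT15}, and the saving
is in what comes after it. Lemma \ref{lem:rays} and the subtraction in the
proof of Theorem \ref{th:main} replace the parabolic equations for $f$ and
$g$, the maximum principle, and the analysis at infinity in Appendices C and D
of that paper. The Wronskian computation in Lemma \ref{lem:g} replaces its
Appendix B, and Chernoff's argument makes the asymptotic evaluation in its
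Appendix E unnecessary. The only asymptotic information we need is the leading
term of $\Ai$, and it serves only to ensure convergence.

The identity $\frac1{2\pi}\int_{-\infty}^\infty\Ai(iu)^{-2}\,du=1$, which is
an ingredient of the proof in \cite{GLT15}, is now a consequence. By
Parseval's formula it says that the density in Corollary \ref{cor:chernoff}
has total mass one.

For $W(t)-ct^2$ with $c>0$, Brownian scaling shows that the location and the
value of the maximum have the law of $(c^{-2/3}Z,c^{-1/3}M)$, so the choice
$c=1$ is no restriction. The method does depend on the drift being a parabola;
for other convex drifts see \cite{O20}.

\section{Appendix A}

We prove Theorem \ref{th:passage}, following \cite{G89} and
\cite[Appendix A]{GLT15}. Let $B$ be a standard Brownian motion started at
$x<0$, and let $T$ be its first zero, which is almost surely finite. Put
\[
\Lambda_t=\exp\Bigl\{2\int_0^tB_r\,dr\Bigr\},\qquad
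\nu_x(dt)=E[\Lambda_T;\,T\in dt].
\]
Since $\Lambda_t\le1$ for $t\le T$, the measure $\nu_x$ is finite.

Let $\re z\ge0$. The function $w(b)=\Ai(z-4^{1/3}b)$ satisfies
$\frac12w''=(2^{1/3}z-2b)w$ and is bounded on $(-\infty,0]$. By It\^o's
formula, $e^{-2^{1/3}zt}\Lambda_t\,w(B_t)$ is a local martingale. It is
bounded up to time $T$, so optional stopping gives
\[
\Ai(z-4^{1/3}x)=\Ai(z)\int_0^\infty e^{-2^{1/3}zt}\,\nu_x(dt).
\]
Taking $z$ imaginary and using \eqref{est2}, we see that the Fourier transform
of $\nu_x$ is integrable. Hence $\nu_x$ has a continuous density $h_x$, given
by \eqref{h}, and \eqref{laplace} holds.

Under $Q^{(s,x)}$, the process $(X_{s+t})_{t\ge0}$ is a Brownian motion from
$x$ with drift $-2(s+t)$. By the Cameron--Martin--Girsanov theorem, its law on
$[0,n]$ has density $R_n$ with respect to that of $B$, where $R$ is the
martingale
\begin{align*}
R_t&=\exp\Bigl\{-2\int_0^t(s+r)\,dB_r-2\int_0^t(s+r)^2\,dr\Bigr\}\\
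&=\Lambda_t\exp\Bigl\{2sx-2(s+t)B_t-\tfrac23\bigl((s+t)^3-s^3\bigr)\Bigr\}.
\end{align*}
For a Borel set $J\subset[0,n]$, optional stopping and $B_T=0$ now give
\[
Q^{(s,x)}\{\tau_0-s\in J\}=E[R_n;\,T\in J]=E[R_T;\,T\in J]
=\int_Je^{2sx-\frac23((s+t)^3-s^3)}h_x(t)\,dt .
\]
As $n$ is arbitrary, this proves \eqref{passage}.\qed

\end{document}
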